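# Cheeger cuts of random geometric graphs are consistent down to the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cheeger constant and the optimal cuts of a random geometric graph are known to converge to their continuum counterparts when the mean degree grows faster than log n. We determine their limits, for the largest component, throughout the supercritical range, in every dimension d ≥ 2 and every bounded Lipschitz domain. Optimal cuts converge to Cheeger sets as soon as the mean degree stays above the percolation threshold by a fixed margin. The normalized Cheeger constant is asymptotic to the continuum constant times a continuous function of the mean degree. This function is strictly less than 1 and tends to 1, so the constant is consistent exactly when the mean degree diverges.

## 1. Introduction

Let $d\ge2$, and let $M\subset\mathbb R^d$ be a bounded connected open set with Lipschitz boundary. Write $|A|$ for volume and $\operatorname{Per}(A;M)$ for the De Giorgi perimeter of $A$ inside $M$. The Cheeger constants of $M$ and of a finite connected graph $G$ are
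$$H(M)=\min_{A\subset M,\ 0<|A|<|M|}\frac{\operatorname{Per}(A;M)}{\min(|A|,|M\setminus A|)},\qquad H(G)=\min_{\emptyset\ne S\subsetneq G}\frac{\operatorname{cut}(S)}{\min(\operatorname{vol}S,\operatorname{vol}S^c)}.$$
Here $\operatorname{cut}(S)$ counts the edges leaving $S$, and $\operatorname{vol}S$ is the sum of the degrees in $S$. The minimizers are called *Cheeger sets* and *optimal cuts*, respectively.

Let $X_1,X_2,\dots$ be independent and uniform in $M$. The graph $G_{n,r}$ joins two of $X_1,\dots,X_n$ when their distance is at most $r$. Let $\mathcal G_{n,r}$ be its largest component. Let $\omega_d$ be the volume of the unit ball, and put
$$\gamma_d=\int_{|z|\le1}(z_d)_+\,dz,\qquad \lambda(n,r)=\frac{nr^d}{|M|},\qquad \widehat H_{n,r}=\frac{\omega_d}{\gamma_d\,r}H(\mathcal G_{n,r}).$$
The mean degree is about $\omega_d\lambda(n,r)$. For $S\subset\mathcal G_{n,r}$, let $\mu_S=(\#\mathcal G_{n,r})^{-1}\sum_{x\in S}\delta_x$. Let $\operatorname{Vor}(S)$ be the set of points of $M$ whose nearest vertex of $\mathcal G_{n,r}$ lies in $S$. For $A\subset M$, let $\mathfrak m_A=|M|^{-1}\mathbf 1_A\,dx$.

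### Previous results

Arias-Castro, Pelletier and Pudlo [3] estimated $H(M)$ and the Cheeger sets consistently when $nr_n^{2d+1}\to\infty$, by minimizing over cuts of controlled reach. They asked whether the unrestricted minimum is consistent, and suggested that $nr_n^d\to\infty$ is necessary.

García Trillos, Slepčev, von Brecht, Laurent and Bresson [10], building on [9], proved consistency of unrestricted cuts. They required $nr_n^d\gg\log n$ for $d\ge3$, and $nr_n^2\gg(\log n)^{3/2}$ for $d=2$. The widest range I know of is due to Müller and Penrose. In our setting their result reads as follows.

**Theorem MP** ([14, Theorems 2.1 and 2.2]). *Suppose $r_n\to0$ and $nr_n^d/\log n\to\infty$. Then, almost surely, $\frac{\omega_d}{\gamma_dr_n}H(G_{n,r_n})\to H(M)$. Moreover, almost surely, for any optimal cuts $S_n$, every subsequence has a further subsequence along which $n^{-1}\sum_{x\in S_n}\delta_x\to\mathfrak m_A$ weakly, for some Cheeger set $A$.*

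García Trillos, Murray and Thorpe [8] obtained rates on closed manifolds, again for $nr_n^d\gg\log n$. All these results require a radius much larger than the connectivity radius.

For bond percolation in a box of $\mathbb Z^d$, convergence of the rescaled Cheeger constant of the giant component was conjectured by Benjamini. Gold proved it for $d=2$ [11], following [4]. For $d\ge3$ he proved it for a modified constant that removes the effect of the boundary [12]. Perimeter energies on planar Poisson sets are homogenized in [5], and graph distances in supercritical random geometric graphs are treated in [6].

### New results

Let $\lambda_c\in(0,\infty)$ be the critical intensity of Poisson percolation in $\mathbb R^d$ with connection distance 1.

**Theorem 1.** *There is a continuous function $\kappa:(\lambda_c,\infty)\to(0,1)$, depending only on $d$, with $\kappa(\lambda)\to1$ as $\lambda\to\infty$, such that the following holds. Suppose $r_n\to0$ and $\lambda_n=\lambda(n,r_n)$ satisfies $\liminf\lambda_n>\lambda_c$. Then, almost surely:*

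1. *$\widehat H_{n,r_n}-\kappa(\lambda_n)H(M)\to0$.*
2. *For any optimal cuts $S_n$ of $\mathcal G_{n,r_n}$, every subsequence has a further subsequence along which $\mu_{S_n}\to\mathfrak m_A$ weakly, for some Cheeger set $A$.*

*In particular, under these hypotheses, $\widehat H_{n,r_n}\to H(M)$ if and only if $nr_n^d\to\infty$.*

In the range not covered by Theorem MP, the convergence is uniform in the radius, which may therefore depend on the data. Let $d_{BL}$ be the bounded Lipschitz distance between finite measures.

**Theorem 2.** *Fix $\lambda_0>\lambda_c$ and $\varepsilon>0$. Almost surely, for all large $n$, the following holds simultaneously for all $r$ with $\lambda_0\le\lambda(n,r)\le(\log n)^2$. We have*
$$|\widehat H_{n,r}-\kappa(\lambda(n,r))H(M)|\le\varepsilon,$$
*and for every optimal cut $S$ of $\mathcal G_{n,r}$ there is a Cheeger set $A$ with*
$$d_{BL}(\mu_S,\mathfrak m_A)+|\operatorname{Vor}(S)\triangle A|\le\varepsilon.\tag{1}$$

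**Corollary 3.** *Let $r_n^*$ be the smallest $r$ for which $G_{n,r}$ is connected. Then $\frac{\omega_d}{\gamma_dr_n^*}H(G_{n,r_n^*})\to H(M)$ almost surely.*

The threshold $\lambda_c$ cannot be lowered. If $\lambda_n\to\lambda\in(0,\lambda_c)$, the largest component has $O(\log n)$ vertices with high probability [15, Chapter 11], so $\widehat H_{n,r_n}\to\infty$ in probability. We do not treat the critical case $\lambda_n\to\lambda_c$, or the more general kernels and densities allowed in [14].

### Method

At bounded degree the graph has holes, and a cut is no longer close to its mean-field value. We replace that value by a surface tension $\beta(\lambda)$, defined through minimal cuts in cubes (Section 4). Section 3 controls the giant component up to the boundary of the domain. Section 5 turns every cut into a set of comparable perimeter, which gives compactness and excludes small minimizers. Section 6 passes to the limit.

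Several ideas are borrowed. Lemma 4 is a variant of the sprinkling inequality of [1]. Lemma 8 adapts Zhang's method for bounding the size of minimal cutsets [20], and its use for lower tails follows Rossignol and Théret [17]. The final lower bound uses De Giorgi's averaging over layers and the blow-up method of Fonseca and Müller [7].

## 2. Percolation preliminaries

Let $G(X)$ be the graph on $X\subset\mathbb R^d$ with connection distance 1. Let $\mathcal P=\mathcal P_\lambda$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$. Write $\mathbb B(x,t)$ for an open ball. For a cube $B$, let $B^{(a)}$ be the concentric cube whose side is $a$ times as long.

Fix $\lambda_c<\lambda_*<\lambda_0$ and assume $\lambda\ge\lambda_0$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,M,\lambda_*,\lambda_0$.

By the Mecke formula, for a Borel subset $F$ of a hyperplane,
$$\mathbb E\,\#\{\text{edges of }G(\mathcal P)\text{ crossing }F\}=\gamma_d\lambda^2\,\mathcal H^{d-1}(F).\tag{2}$$

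Let $\mathcal I_x$ be the event that $x$ is within distance 1 of a vertex of an infinite component of $G(\mathcal P)$. Define
$$\theta(\lambda)=\mathbb P(\mathcal I_0),\qquad \bar\theta(\lambda)=\frac1{\omega_d}\int_{|z|\le1}\mathbb P(\mathcal I_0\cup\mathcal I_z)\,dz,\qquad v(\lambda)=\omega_d\lambda^2\bar\theta(\lambda).$$
On $(\lambda_c,\infty)$, the function $\theta$ is continuous and takes values in $(0,1)$ [13, Chapter 3]. By monotone coupling, the increments of $\bar\theta$ are at most twice those of $\theta$, so $\bar\theta$ is continuous too. Superposing independent processes gives $1-\theta(j\lambda)\le(1-\theta(\lambda))^j$, so both functions tend to 1 at infinity.

We also have
$$\theta(\lambda)<\bar\theta(\lambda).\tag{3}$$
Indeed, otherwise $\mathcal I_0=\mathcal I_z$ almost surely for some $z\ne0$. Translation by $z$ is ergodic for $\mathcal P$, so this would force $\theta\in\{0,1\}$.

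Let $\mathcal P_*$ be obtained from $\mathcal P$ by keeping each point independently with probability $\lambda_*/\lambda$. Then $\mathcal P_*$ and $\mathcal P\setminus\mathcal P_*$ are independent Poisson processes.

Put $a_*=\lambda_*\theta(\lambda_*)/2$. Call a cube $B$ of side $t$ *rich* if $G(\mathcal P_*\cap B)$ has a component $\mathcal C(B)$ with at least $a_*t^d$ vertices, and all its other components have fewer than $4^{-d}a_*t^d$ vertices. Penrose and Pisztora [16, Theorem 1] (see also [15, Chapter 10]) proved that, for $d\ge2$ and $\lambda_*>\lambda_c$,
$$\mathbb P(B\text{ is not rich})\le Ce^{-ct^{d-1}}.\tag{4}$$
The definition gives the following nesting property:
$$B\subset B'\text{ both rich},\quad \operatorname{side}(B')\le4\operatorname{side}(B)\quad\Longrightarrow\quad\mathcal C(B)\subset\mathcal C(B').\tag{5}$$

**Lemma 4 (many disjoint paths).** *Let $T$ be congruent to $[0,t]^{d-1}\times[0,h]$, with $t\ge1$ and $h\ge3t$. For every $\lambda\ge\lambda_0$, with probability at least $1-Che^{-ct^{d-1}}$, the graph $G(\mathcal P\cap T)$ contains at least $c\lambda^2t^{d-1}$ edge-disjoint paths between the two end cubes of $T$ of side $t$.*

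*Proof.* Place cubes $B_j$ of side $t/3$ along the axis of $T$, from the centre of one end cube to the centre of the other, with consecutive centres at most $t/3$ apart. If all the $B_j$ and $B_j^{(3)}$ are rich, then (5) gives a path between the end cubes in $G(\mathcal P_*\cap T)$. So the probability that there is no such path is at most $Che^{-c_1t^{d-1}}$.

Suppose $G(\mathcal P\cap T)$ has fewer than $k$ edge-disjoint paths between the end cubes. By Menger's theorem, fewer than $k$ edges separate them. Put $q=\lambda_*/\lambda\le\lambda_*/\lambda_0<1$. Given $\mathcal P$, Harris's inequality shows that the thinning destroys all these edges with probability at least $(1-q^2)^k\ge e^{-Ck/\lambda^2}$. Hence
$$\mathbb P(\text{fewer than }k\text{ paths})\le Ch\exp\big(Ck/\lambda^2-c_1t^{d-1}\big).$$
Take $k=c\lambda^2t^{d-1}$ with $c$ small. ∎

## 3. The giant component in a Lipschitz domain

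Let $L\to\infty$, $D=LM$ and $G=G(\mathcal P\cap D)$. We use the scales
$$b=\lceil\log L\rceil,\qquad s=b^2,\qquad m=b^5,\qquad \ell=m\lceil L^{1/(2d)}/m\rceil.$$
In Sections 3, 5 and 6 we assume $\lambda_0\le\lambda\le b^3$. An event holds *with overwhelming probability* (w.o.p.) if, for every $p$, it fails with probability $O(L^{-p})$, uniformly in this range of $\lambda$. For example, w.o.p.
$$\text{every unit ball meeting }D\text{ contains at most }b^4\text{ points of }\mathcal P.\tag{6}$$

A *local sum with $N$ terms* is a sum $F=\sum_zF_z$ over $N$ sites of $\mathbb Z^d$, where $F_z$ is determined by $\mathcal P\cap\mathbb B(z,2m)$ and $|F_z|\le(\#(\mathcal P\cap\mathbb B(z,2m)))^2$. Such a sum splits into $(5m)^d$ sums of independent terms. The Marcinkiewicz–Zygmund inequality then gives $\|F-\mathbb EF\|_p\le C_pb^C\sqrt N$ for every $p$. Therefore
$$|F-\mathbb EF|\le L^{1/8}\sqrt N\quad\text{w.o.p.}\tag{7}$$

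Let $\rho(x)=\operatorname{dist}(x,D^c)$. We use two standard properties of bounded connected Lipschitz domains.

* **(D1)** For $0<t\le cL$, every point of $D$ is within distance $Ct$ of a point where $\rho\ge t$.
* **(D2)** Any $x,y\in D$ are joined by a curve of length at most $C|x-y|$ on which $\rho\ge c\min(\rho(x),\rho(y))$.

**Lemma 5.** *W.o.p. the following hold.*

1. *$G$ has exactly one component $\mathcal G$ of Euclidean diameter at least $m$, and it is the largest component.*
2. *$\mathcal G$ meets every cube of side $m$ contained in $D$.*
3. *Any $x,y\in\mathcal G$ are joined by a path inside $\mathbb B(x,C(|x-y|+m))$.*

*Proof.* **Step 1: a core.** An *integer cube* is an axis-parallel cube with vertices in $\mathbb Z^d$. Call it *deep* if it has side $s$ and $\rho\ge C_0s$ at its centre, where $C_0$ is a large constant. By (4), w.o.p. all integer cubes in $D$ of side $s$ or $3s$ are rich.

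Take deep cubes $B,B'$ with centres $x,y$. Follow the curve from (D2) by a chain of integer cubes of side $s$, each contained in the triple of the previous one. For $C_0$ large these triples lie in $D$. By (5), $\mathcal C(B)$ and $\mathcal C(B')$ are joined within distance $C(|x-y|+s)$ of $x$.

Let $\mathcal G$ be the component containing $\mathcal C(B)$ for all deep $B$. It satisfies (2) of the lemma. It now suffices to prove that w.o.p.

> (∗) every vertex $x$ either has its whole component inside $\mathbb B(x,Cb^4)$, or is joined inside that ball to $\mathcal C(B)$ for some deep $B$.

Indeed, (∗) gives item 3 and the uniqueness in item 1. By (6), the other components then have at most $Cm^db^4$ vertices, while $\#\mathcal G\ge c(L/m)^d$.

**Step 2: connections in cones.** Let $\Lambda\ge1$ bound the Lipschitz constants of the boundary charts, and put $\alpha=1/(4\Lambda)$. For a unit vector $\nu$ and a large integer constant $C_1$, let
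$$\Gamma(y,\nu)=\bigcup_{0<t\le C_1s}\mathbb B(y+t\nu,\alpha t).$$
Suppose $\Gamma=\Gamma(y,\nu)\subset D$. Say that $y$ *succeeds* if it is joined in $G(\{y\}\cup(\mathcal P\cap\Gamma))$ to $\mathcal C(B)$ for some deep rich cube $B\subset\Gamma$. We claim that this has probability at least a constant $p_0>0$.

For $j_0\le j\le C_1s$, take an integer cube $B_j$ of side $\lfloor j/C_1\rfloor$ with centre within $\sqrt d$ of $y+j\nu$. Choose $C_1$ large, and then $j_0$ large. Then
$$B_{j+1}\subset B_j^{(3)}\subset\mathbb B(y+j\nu,\alpha j/2),$$
and the last cube is deep. By (4), with probability at least $1/2$ all the $B_j$ and $B_j^{(3)}$ are rich. In that case (5) joins all the $\mathcal C(B_j)$ inside $\Gamma$.

Given such a $\mathcal P_*$, pick $w\in\mathcal C(B_{j_0})$. The $4j_0$ balls of radius $\alpha/8$ centred at $y+i(w-y)/(4j_0)$, $1\le i\le4j_0$, lie in $\Gamma$. With probability bounded below, each contains a point of $\mathcal P\setminus\mathcal P_*$. These points join $y$ to $w$, which proves the claim.

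**Step 3: shells.** Fix $x\in D$ and put $h=2C_1s+2$. We construct increasing sets $x\in V_0\subset\dots\subset V_{b^2}\subset D\cap\mathbb B(x,Cb^4)$ with the following property. For $j<b^2$, each $y\in D\setminus V_j$ within distance 1 of $V_j$ lies in $V_{j+1}$ and has a cone $\Gamma(y,\nu(y))\subset V_{j+1}\setminus V_j$.

If $\rho(x)>2b^2h$, take $V_j=\{y:|y-x|\le jh\}$ and $\nu(y)=(y-x)/|y-x|$.

Otherwise, use coordinates $y=(y',y_d)$ centred at a boundary point nearest to $x$, in which $D\cap\mathbb B(0,cL)$ is the region above a $\Lambda$-Lipschitz graph. Put
$$\psi(y)=\frac{y_d+2\Lambda|y'|}{3\Lambda},\qquad V_j=\{y\in D\cap\mathbb B(0,cL):\psi(y)\le\psi(x)+jh\},\qquad \nu(y)=e_d.$$
The function $\psi$ is 1-Lipschitz, and $\psi(y)\ge|y|/(6\Lambda)$ above the graph. Every $z\in\Gamma(0,e_d)$ satisfies $z_d>2\Lambda|z'|$. So adding $z$ keeps a point above the graph and strictly increases $\psi$. These facts give the required property.

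**Step 4: exploration.** Let $\mathcal K_j$ be the component of $x$ in $G(\{x\}\cup(\mathcal P\cap V_j))$. For $j\ge1$, let $F_j$ be the event that $\mathcal K_j\not\subset V_{j-1}$ and $\mathcal K_j$ contains no $\mathcal C(B)$ with $B\subset V_j\setminus\{x\}$ deep and rich. Then $F_{j+1}\subset F_j$, and $F_j$ is determined by $(\mathcal P,\mathcal P_*)$ in $V_j$.

Condition on the processes in $V_j$. Let $W$ be the set of points of $D\setminus V_j$ within distance 1 of $\mathcal K_j$. Let $N=\#(\mathcal P\cap W)$, let $\xi=\lambda|W|$ be its conditional mean, and let $N'$ count the points of $\mathcal P\cap W$ that succeed. The event $F_{j+1}$ requires $N\ge1$ and $N'=0$.

If $\xi\le1/2$, then $\mathbb P(N\ge1)\le1/2$. If $\xi>1/2$, the Mecke formula gives $\mathbb EN'\ge p_0\xi$, while $\mathbb EN'^2\le\xi+\xi^2$. Then $\mathbb P(N'\ge1)\ge p_0^2/3$ by Cauchy–Schwarz. In both cases $\mathbb P(F_{j+1})\le(1-p_0^2/3)\mathbb P(F_j)$, so $\mathbb P(F_{b^2})\le Ce^{-cb^2}$.

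By the Mecke formula, the expected number of vertices violating (∗) is at most $C\lambda|D|e^{-cb^2}$. ∎

Call the cubes $Q_z=\ell(z+[0,1)^d)$ that meet $D$ *cells*. A cell is *inner* if $\rho\ge\ell$ on it. Only $O((L/\ell)^{d-1})$ cells are not inner.

**Lemma 6.** *Fix $\varepsilon>0$. W.o.p. every cell satisfies $\operatorname{vol}(\mathcal G\cap Q_z)\le C\lambda^2\ell^d$, and every inner cell satisfies*
$$\left|\frac{\operatorname{vol}(\mathcal G\cap Q_z)}{v(\lambda)\ell^d}-1\right|\le\varepsilon,\qquad\left|\frac{\#(\mathcal G\cap Q_z)}{\lambda\theta(\lambda)\ell^d}-1\right|\le\varepsilon.$$

*Proof.* Note that $\ell^d\sim\sqrt L$. The first bound follows by applying (7) to the sum of all degrees in $Q_z$.

On the event of Lemma 5, a vertex of an inner cell lies in $\mathcal G$ exactly when it is joined in $G(\mathcal P)$ to a vertex at distance at least $m$. The number of such vertices in $Q_z$ and their total degree are local sums with $\ell^d$ terms. By the Mecke formula, their means are $\lambda\theta_m(\lambda)\ell^d$ and $\omega_d\lambda^2\bar\theta_m(\lambda)\ell^d$, where $\theta_m\downarrow\theta$ and $\bar\theta_m\downarrow\bar\theta$ as $m\to\infty$.

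The functions $\theta_m,\bar\theta_m,\theta,\bar\theta$ are continuous on $[\lambda_0,\infty]$, with value 1 at $\infty$. By Dini's theorem the convergence is uniform. Now apply (7). ∎

## 4. The surface tension

An *oriented cube* is a closed cube $Q$, in any position, together with a half-space $\mathbb H_Q$ whose boundary passes through the centre of $Q$ and is parallel to a face. Put $\chi=\mathbf 1_{\mathbb H_Q}$. The *rim* of $Q$ is the set of its points within distance 1 of $\partial Q$.

A colouring $u:X\cap Q\to\{0,1\}$ is *admissible* if $u=\chi$ on the rim. Let $\operatorname{cut}(u;Q)$ count the edges of $G(X\cap Q)$ whose ends have different colours, and set
$$\tau(X,Q)=\min_{u\text{ admissible}}\operatorname{cut}(u;Q).$$
Equivalently, $\tau$ is the least number of edges separating the two halves of the rim. It is nondecreasing in $X$.

For $Q$ of side $t$, define the mean gain over the flat cut by
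$$g_t(\lambda)=t^{1-d}\,\mathbb E\big[\operatorname{cut}(\chi;Q)-\tau(\mathcal P,Q)\big]\in[0,\gamma_d\lambda^2].$$
It is continuous in $\lambda$ and does not depend on the position of $Q$.

Admissible recolourings of cubes with disjoint interiors affect disjoint sets of edges, so their gains add. Hence $t^{d-1}g_t\ge\lfloor t/t'\rfloor^{d-1}t'^{\,d-1}g_{t'}$. It follows that $g_{2t}\ge g_t$ and that $g_t\to\sup_{t'}g_{t'}$ as $t\to\infty$. By (2), the following limit exists:
$$\beta(\lambda):=\lim_{t\to\infty}t^{1-d}\,\mathbb E\tau(\mathcal P,Q)=\gamma_d\lambda^2-\sup_tg_t(\lambda).\tag{8}$$

**Proposition 7.**

* **(a)** *$c\lambda^2\le\beta(\lambda)\le\gamma_d\lambda^2\theta(\lambda)$ for $\lambda\ge\lambda_0$.*
* **(b)** *$\beta$ is continuous on $(\lambda_c,\infty)$.*
* **(c)** *$\beta(\lambda)/\lambda^2\to\gamma_d$ as $\lambda\to\infty$.*
* **(d)** *For all $\varepsilon,p>0$, and $Q$ of side $t\to\infty$,*
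$$\sup_{\lambda\ge\lambda_0}\mathbb P\big(\tau(\mathcal P_\lambda,Q)\le(1-\varepsilon)\beta(\lambda)t^{d-1}\big)=O(t^{-p}).$$

We define
$$\boxed{\ \kappa(\lambda)=\frac{\omega_d\,\beta(\lambda)}{\gamma_d\,v(\lambda)}=\frac{\beta(\lambda)}{\gamma_d\lambda^2\,\bar\theta(\lambda)}.\ }$$
Since $\lambda_0>\lambda_c$ is arbitrary, Proposition 7 and (3) show that $\kappa$ is continuous, tends to 1, and satisfies $0<\kappa\le\theta/\bar\theta<1$.

The proof of the proposition rests on the fact that a small cut can be certified by inspecting a region whose volume is of surface order.

### Certifying a cut

Let $Q=[-t/2,t/2]^d$, $K\ge4$ and $t\ge20K$. Define *blocks* $B_z=Kz+[-K/2,K/2)^d$, and put
$$J=\{z\in\mathbb Z^d:B_z\cap Q\ne\emptyset\},\qquad I=\{z:B_z^{(7)}\subset Q\}.$$
Connectedness in $\mathbb Z^d$ refers to nearest neighbours, and $*$-connectedness to neighbours in the sup norm. The shell $J\setminus I$ is connected and has order $(t/K)^{d-1}$ sites.

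Given a finite $X\subset Q$, call $z\in I$ *good* if both of the following hold, and *bad* otherwise:

* $G(X\cap B_z^{(7)})$ has exactly one component $\mathcal C_z$ of diameter at least $K/2$;
* $G(X\cap B_z)$ has a component of diameter at least $K/2$.

Write $\tau(X)=\tau(X,Q)$. The next lemma is deterministic. It also holds, with the same proof, if the connection distance is lowered from 1 to any $r_0\le1$.

**Lemma 8.** *For every finite $X\subset Q$ there is a connected set $U$, with $J\setminus I\subset U\subset J$, such that*
$$\#U\le\#(J\setminus I)+2\cdot7^d\,\tau(X)+\#\{\text{bad sites in }U\}.\tag{9}$$
*Moreover, with $R=\bigcup_{z\in U}B_z^{(7)}$, every finite $X'\subset Q$ satisfies*
$$\tau(X')\le\tau(X)+\sum_{x\in(X'\setminus X)\cap R}\deg_{G(X')}(x).\tag{10}$$

*Proof.* Let $u$ be an optimal colouring of $X$, and let $E$ be its set of cut edges. Call $z\in I$ *clean* if it is good and $B_z^{(7)}$ contains no endpoint of an edge of $E$. Let $U$ be the component of $J\setminus\{\text{clean sites}\}$ that contains $J\setminus I$. Then (9) holds.

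Let $W$ be a component of $J\setminus U$, and let $\partial W$ be the set of its sites that have a neighbour in $U$. These sites are clean. Also $\partial W$ is $*$-connected, by the following fact [19, Lemma 2]: if $U$ is a connected subset of a lattice box, then its outer boundary within any component of its complement in the box is $*$-connected.

For clean $z$, the colouring $u$ is constant on $\mathcal C_z$. For $*$-adjacent good sites $z,z'$, the sets $\mathcal C_z$ and $\mathcal C_{z'}$ intersect. So $u$ takes a single value $u_W$ on $\bigcup_{z\in\partial W}\mathcal C_z$.

To prove (10), it suffices to show that no path in $G(X')$ joins the two halves of the rim while avoiding the edges $E$ and the vertices $(X'\setminus X)\cap R$. Suppose there is such a path.

Define the *level* of a point of $B_z$ to be the sup-norm distance from $z$ to $U$. The level is 0 on the rim and changes by at most 1 along an edge. The set $R$ consists of the points of level at most 3. So all vertices of the path at level at most 3 lie in $X$, and $u$ is constant along every subpath that stays at those levels.

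Consider a maximal subpath at levels at least 2 that reaches level 4. Its blocks are indexed by a single component $W$, because the $3^d$ sites around a site of level at least 2 all lie in $J\setminus U$. Let $x\in B_z$ be either end of this subpath. It has level 2, so there is $z'\in\partial W$ with $\|z-z'\|_\infty\le2$.

Follow the subpath from $x$ until it first reaches distance at least $K/2$ from $x$. This piece lies in $B_z^{(3)}\subset R\cap B_{z'}^{(7)}$. It is therefore a path in $G(X\cap B_{z'}^{(7)})$ of diameter at least $K/2$. Thus $x\in\mathcal C_{z'}$ and $u(x)=u_W$.

So both ends of each such subpath have the same colour. Hence both ends of the whole path have the same colour, which contradicts admissibility. ∎

**Lemma 9.** *There is $C_d$, depending only on $d$, with the following property. Let $Y_z\ge0$, $z\in J$, be determined by $\mathcal P\cap B_z^{(9)}$ and satisfy $\mathbb Ee^{Y_z}\le2$. With probability at least $1-2e^{-\#(J\setminus I)}$, every connected $U$ with $J\setminus I\subset U\subset J$ satisfies $\sum_{z\in U}Y_z\le C_d\,\#U$.*

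*Proof.* Hölder's inequality over the residue classes modulo 9 gives $\mathbb E\exp(9^{-d}\sum_UY_z)\le2^{\#U}$. At most $(2d)^{2N}$ connected sets of size $N$ contain a given site. For $C_d$ large, Markov's inequality and a union bound show that some $U$ of size $N$ fails with probability at most $e^{-N}$. Sum over $N\ge\#(J\setminus I)$. ∎

### Proof of Proposition 7

**(a)** Apply Lemma 4 to the tube of length $3t$, normal to $\partial\mathbb H_Q$, whose middle third is $Q$. Each path between its end cubes contains a path in $Q$ between the two halves of the rim. This gives the lower bound.

For the upper bound, consider the edges $xy$ in $Q$ with $x\in\mathbb H_Q$ and $y\notin\mathbb H_Q$ such that $x$ is joined to the rim without using $y$. They separate the two halves of the rim, since the first crossing edge of any simple path from the half in $\mathbb H_Q$ is one of them.

In the Mecke formula, the pair $(x,y)$ is weighted by the probability that $x$ is joined to the rim in $G(\mathcal P\cup\{x\})$. This is at most $\theta+o(1)$ when $\operatorname{dist}(x,\partial Q)\ge\sqrt t$. By (2), the expected number of these edges is at most $(\gamma_d\lambda^2\theta+o(1))t^{d-1}$.

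**(b)** Fix $\lambda_1>\lambda_c$, and let the constants depend on it. By Lemma 5, applied with $M$ a cube, the probability that a site is bad for $\mathcal P_{\lambda_1}$ tends to 0 as $K\to\infty$. Fix $K$ so that this probability is less than $e^{-2C_d}$. By continuity, the same holds for all $\lambda$ in a bounded neighbourhood of $\lambda_1$.

For such $\lambda$, apply Lemma 9 with $Y_z=2C_d\mathbf 1\{z\text{ is bad}\}$. With probability at least $1-Ce^{-ct}$, at most half the sites of the set $U$ from Lemma 8 are bad. Then (9) gives
$$\#U\le C\big(t^{d-1}+\tau(\mathcal P_\lambda)\big).\tag{11}$$
Apply Lemma 9 again, with $Y_z=c\,\#(\mathcal P_\lambda\cap B_z^{(9)})$. On an event $\Omega$ of probability at least $1-Ce^{-ct}$, we obtain
$$\sum_{z\in U}\big(1+\#(\mathcal P_\lambda\cap B_z^{(9)})\big)\le C\big(t^{d-1}+\tau(\mathcal P_\lambda)\big).$$

Let $\lambda'>\lambda$ lie in the same neighbourhood. Obtain $\mathcal P_{\lambda'}$ by adding an independent Poisson process to $\mathcal P_\lambda$. By (10) and the Mecke formula, on $\Omega$,
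$$0\le\mathbb E\big[\tau(\mathcal P_{\lambda'})-\tau(\mathcal P_\lambda)\,\big|\,\mathcal P_\lambda\big]\le C(\lambda'-\lambda)\big(t^{d-1}+\tau(\mathcal P_\lambda)\big).$$
Since $\mathbb E\tau(\mathcal P_{\lambda'})^2\le Ct^{4d}$, the complement of $\Omega$ contributes $o(1)$ to the expectation. Dividing by $t^{d-1}$ and letting $t\to\infty$ gives $0\le\beta(\lambda')-\beta(\lambda)\le C(\lambda'-\lambda)$.

**(c)** By (a), only the lower bound is needed. Take $\eta$ small with $1/\eta$ an integer, and let $t$ be an even integer. Tile $Q$ by cubes of side $\eta$, and let $Z$ be the set of their centres. Each half of the rim is a union of tiles.

Call a tile *full* if it contains at least $N=(1-\eta)\lambda\eta^d$ points of $\mathcal P$. Let $X\subset Z$ be the set of centres of full tiles. Write $\tau_0$ for the minimal cut with connection distance $r_0=1-\eta\sqrt d$.

Take an optimal colouring of $\mathcal P\cap Q$. In each full tile, choose a point uniformly and independently, and give its colour to the centre. This colouring of $X$ is admissible. Adjacent centres have adjacent chosen points, and any given edge of $G(\mathcal P)$ has both ends chosen with probability at most $N^{-2}$. Hence
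$$\tau(\mathcal P)\ge N^2\tau_0(X).\tag{12}$$

Use Lemma 8 with $K=4$ and distance $r_0$. Call $z\in J$ *defective* if $B_z^{(7)}$ meets $Z\setminus X$. Every bad site is defective. For fixed $\eta$, the probability of being defective tends to 0 as $\lambda\to\infty$, uniformly in $z$ and $t$.

Fix $\delta\in(0,1/2)$ and take $\lambda$ large. Lemma 9, with $Y_z=(C_d/\delta)\mathbf 1\{z\text{ is defective}\}$, shows that at most $\delta\,\#U$ sites of $U$ are defective, with probability tending to 1 as $t\to\infty$. Since $\tau_0(X)\le C_\eta t^{d-1}$, inequality (9) then gives $\#U\le C_\eta t^{d-1}$. Now (10), with $X'=Z$, gives
$$\tau_0(Z)\le\tau_0(X)+C_\eta\,\delta\,t^{d-1}.\tag{13}$$

The flat cut is optimal for $Z$. Indeed, each edge $\{x,x+w\}$ crossing $\partial\mathbb H_Q$ extends to the path $(x+\mathbb Zw)\cap Q$ between the two halves of the rim, and these paths are edge-disjoint. Thus
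$$t^{1-d}\tau_0(Z)\longrightarrow\eta^{-d}\sum_{w\in\eta\mathbb Z^d,\ |w|\le r_0}(w_d)_+.$$
Combine this with (12) and (13). Let $t\to\infty$, then $\lambda\to\infty$, then $\delta\to0$. We get
$$\liminf_{\lambda\to\infty}\frac{\beta(\lambda)}{\lambda^2}\ge(1-\eta)^2\,\eta^d\sum_{w\in\eta\mathbb Z^d,\ |w|\le r_0}(w_d)_+.$$
The right side tends to $\gamma_d$ as $\eta\to0$.

**(d)** We may assume $\varepsilon$ is small. First fix $\lambda$, choose $K$ as in (b), and let the constants depend on $\lambda$ and $\varepsilon$. Let $\Omega'$ be the event that (11) holds and that every block contains at most $(\log t)^2$ points of $\mathcal P\cap Q$. It fails with probability $O(t^{-p})$ for every $p$. Put
$$\mathcal A=\Omega'\cap\{\tau\ge(1-\varepsilon/2)\beta t^{d-1}\},\qquad\mathcal B=\Omega'\cap\{\tau\le(1-\varepsilon)\beta t^{d-1}\}.$$
By (8), the bound $\mathbb E\tau^2\le Ct^{4d}$ and the Paley–Zygmund inequality, $\mathbb P(\mathcal A)\ge t^{-4d}$ for large $t$.

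Regard the configurations $X_z$ in the blocks as independent coordinates. Talagrand's inequality [18, Theorem 4.1.1] states that $\mathbb P(\mathcal A)\,\mathbb P(d_T(\cdot,\mathcal A)\ge\xi)\le e^{-\xi^2/4}$, where
$$d_T(X,\mathcal A)=\sup_{a\ge0,\ \|a\|_2=1}\ \inf_{X'\in\mathcal A}\ \sum_za_z\mathbf 1\{X_z\ne X'_z\}.$$
If $X\in\mathcal B$, its region $R$ consists of at most $Ct^{d-1}$ blocks. By (10), every $X'\in\mathcal A$ differs from $X$ in at least $ct^{d-1}/(\log t)^4$ of these blocks. So $d_T(X,\mathcal A)\ge ct^{(d-1)/2}/(\log t)^4$, and
$$\mathbb P(\mathcal B)\le t^{4d}\exp\big(-ct^{d-1}/(\log t)^8\big).$$
This proves the estimate for fixed $\lambda$.

For uniformity, let $\lambda\ge\lambda'$ and obtain $\mathcal P_{\lambda'}$ by thinning $\mathcal P_\lambda$. Restricting an optimal colouring gives $\mathbb E[\tau(\mathcal P_{\lambda'})\mid\mathcal P_\lambda]\le(\lambda'/\lambda)^2\tau(\mathcal P_\lambda)$. By the conditional Markov inequality,
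$$\varepsilon\,\mathbb P\Big(\tau(\mathcal P_\lambda)\le(1-2\varepsilon)\frac{\lambda^2}{\lambda'^2}\beta(\lambda')t^{d-1}\Big)\le\mathbb P\big(\tau(\mathcal P_{\lambda'})\le(1-\varepsilon)\beta(\lambda')t^{d-1}\big).$$
By (a)–(c), there is a finite set of values $\lambda'\ge\lambda_0$ such that every $\lambda\ge\lambda_0$ has one with $\lambda'\le\lambda$ and $\beta(\lambda')/\lambda'^2\ge(1-\varepsilon)\beta(\lambda)/\lambda^2$. This proves (d), with $3\varepsilon$ in place of $\varepsilon$. ∎

## 5. From cuts to sets of finite perimeter

We return to the giant component $\mathcal G$ in $D=LM$. Voronoi sets are now taken in $D$.

**Lemma 10.** *W.o.p., for every $S\subset\mathcal G$, with $k=\operatorname{cut}(S)$, there is a union $A_S$ of sets $Q_z\cap D$ such that:*

1. *$\operatorname{Per}(A_S;D)\le Ck/\lambda^2$;*
2. *$\operatorname{vol}\big(S\triangle(\mathcal G\cap A_S)\big)+|\operatorname{Vor}(S)\triangle A_S|\le kL^{2/3}$;*
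3. *$\operatorname{vol}(\mathcal G\cap A_S)\le C\lambda^2|A_S|$ and $\operatorname{vol}(\mathcal G\setminus A_S)\le C\lambda^2|D\setminus A_S|$.*

*Proof.* Divide each inner cell into $(\ell/m)^d$ cubes of side $m$. For neighbouring inner cells $Q_z,Q_{z+e_i}$, pair each such cube $B\subset Q_z$ with $B+\ell e_i$. By Lemma 4, w.o.p. every pair is joined by $c\lambda^2m^{d-1}$ edge-disjoint paths inside its convex hull. Assume this, together with the conclusions of Lemmas 5 and 6. These paths have diameter at least $m$, so they lie in $\mathcal G$.

Let $\pi(z)$ be a site nearest to $z$ among those whose cell has $\rho\ge C_2\ell$ at its centre. Then $\pi(\pi(z))=\pi(z)$, and $|\pi(z)-z|\le C$ by (D1). If $C_2$ is large, (D2) shows that for neighbouring cells $Q_z,Q_{z'}$, the cells $Q_{\pi(z)},Q_{\pi(z')}$ are joined by a chain of at most $C$ neighbouring inner cells.

Fix $S$. Let $k_z$ count the cut edges within distance $C_3\ell$ of $Q_z$, where $C_3$ is a sufficiently large constant. Then $\sum_zk_z\le Ck$. Call an $m$-cube $B$ *black* if $\mathcal G\cap B\subset S$, *white* if $\mathcal G\cap B$ misses $S$, and *mixed* otherwise. For an inner cell $Q_z$, let $f_z$ be the fraction of its $m$-cubes that are black.

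Consider neighbouring inner cells $Q_z,Q_{z+e_i}$. By Lemma 5, each mixed cube is within distance $Cm$ of a cut edge. So at most $Ck_z$ pairs contain a mixed cube.

If a pair consists of a black cube and a white cube, its convex hull contains at least $c\lambda^2m^{d-1}$ cut edges. Each edge lies in at most $C\ell/m$ hulls. So there are at most $Ck_z\ell/(\lambda^2m^d)$ such pairs. Therefore, for large $L$,
$$\ell^{d-1}|f_z-f_{z+e_i}|\le Ck_z\Big(\frac{m^d}{\ell}+\frac1{\lambda^2}\Big)\le\frac{Ck_z}{\lambda^2}.$$

Define $f=f_{\pi(z)}$ on $Q_z\cap D$. Sum the last inequality along the chains above. Each pair of inner cells is used by a bounded number of chains, so the total variation of $f$ in $D$ is at most $Ck/\lambda^2$. By the coarea formula, some set $A_S=\{f>a\}$ with $0<a<1$ satisfies item 1.

Suppose $k_z=0$. Consider the vertices of $\mathcal G$ that lie in $Q_z\cup Q_{\pi(z)}$ or are nearest to some point of $Q_z$. They are within distance $C\ell$ of $Q_z$, so by Lemma 5 and the choice of $C_3$ they all lie on the same side of the cut. Hence $Q_z$ contributes nothing to item 2. There are at most $Ck$ other cells, and each contributes at most $C\lambda^2\ell^d=o(L^{2/3})$. This proves item 2.

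Finally, if $A_S$ contains $Q_z\cap D$, it contains the whole cube $Q_{\pi(z)}$. The fibres of $\pi$ have bounded size, so $A_S$ meets at most $C|A_S|/\ell^d$ cells. The same holds for $D\setminus A_S$. Lemma 6 now gives item 3. ∎

## 6. The limit in the Poisson model

Write $\beta=\beta(\lambda)$ and $v=v(\lambda)$. Both lie between $c\lambda^2$ and $C\lambda^2$.

**Lemma 11 (upper bound).** *For every $\varepsilon>0$, w.o.p. $\dfrac{vL}{\beta}H(\mathcal G)\le H(M)+\varepsilon$.*

*Proof.* Fix a small $\delta>0$. There is a bounded polyhedral set $A\subset\mathbb R^d$ with $\mathcal H^{d-1}(\partial A\cap\partial M)=0$ and
$$0<a:=\mathcal H^{d-1}(\partial A\cap M)\le(H(M)+\delta)\min(|A\cap M|,|M\setminus A|).$$
To obtain it, approximate the indicator of a Cheeger set in $L^1(M)$, with convergence of the total variations in $M$, by compactly supported piecewise affine functions on $\mathbb R^d$. This is possible because $M$ is Lipschitz. Then choose a superlevel set by the coarea formula. Since $|\partial M|=0$, almost every level meets $\partial M$ in an $\mathcal H^{d-1}$-null set.

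There is a fixed $t$ such that
$$\gamma_d\lambda^2-g_t(\lambda)\le(1+\delta)\beta(\lambda)\quad\text{for all }\lambda\ge\lambda_0.$$
For large $\lambda$ this holds for any $t$, by Proposition 7(c). On the remaining compact interval it follows from Dini's theorem, applied to $g_{2^j}$, together with (8) and Proposition 7(b).

Colour $G$ by $\mathbf 1_{LA}$. By (2), the mean number of cut edges is at most $\gamma_d\lambda^2(a+o(1))L^{d-1}$. Along the faces of $LA$, place $(a-o(1))(L/t)^{d-1}$ oriented cubes $Q\subset D$ of side $t$, with disjoint interiors, in each of which $LA$ coincides with $\mathbb H_Q$. Recolour each cube optimally.

The resulting number of cut edges has mean at most $(1+\delta+o(1))\beta aL^{d-1}$. It is a local sum with $O(L^{d-1})$ terms. By (7), it is at most $(1+2\delta)\beta aL^{d-1}$ w.o.p.

Let $S$ be the set of vertices of $\mathcal G$ with colour 1. Only $O((L/\ell)^{d-1})$ cells are non-inner or within distance $t\sqrt d$ of $\partial(LA)$. So Lemma 6 gives, w.o.p.,
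$$\min(\operatorname{vol}S,\operatorname{vol}(\mathcal G\setminus S))\ge(1-\delta)vL^d\min(|A\cap M|,|M\setminus A|).$$
Taking $\delta$ small proves the lemma. ∎

**Proposition 12.** *Fix $\varepsilon_0>0$. W.o.p.,*
$$\Big|\frac{vL}{\beta}H(\mathcal G)-H(M)\Big|\le\varepsilon_0,$$
*and every optimal cut of $\mathcal G$, after rescaling space by $1/L$, satisfies (1) with $\varepsilon=\varepsilon_0$ for some Cheeger set $A$.*

*Proof.* **Step 1: reduction to deterministic sequences.** Let $\mathcal Q$ be a countable family of oriented cubes in $M$, dense with respect to centre, side and orientation. For $Q\in\mathcal Q$ of side $a$, and rational $\varepsilon\in(0,1/4)$, the following events hold w.o.p. Here $\chi$ is the flat colouring of the dilated cube $LQ$.

* **(E1)** $\tau(\mathcal P,LQ)\ge(1-\varepsilon)\beta(aL)^{d-1}$. This is Proposition 7(d).
* **(E2)** At most $C\varepsilon\lambda^2(aL)^{d-1}$ edges in $LQ$ are cut by $\chi$ and have an endpoint within distance $\varepsilon aL$ of $\partial(LQ)$. This follows from (2) and (7).

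List these events in a sequence, together with (6) and the events of Lemmas 5, 6, 10 and 11 for all rational $\varepsilon>0$. It suffices to show that, for some $j$, the first $j$ events imply the conclusion whenever $L\ge j$.

Suppose not. Then there are $L_j\to\infty$, intensities $\lambda_j$ in the permitted range, configurations satisfying the first $j$ events, and optimal cuts $S_j$ for which the conclusion fails. We show that it holds along a subsequence. We mostly omit the index $j$.

**Step 2: compactness.** Let $k=\operatorname{cut}(S)$. By Lemma 11,
$$k\le\frac CL\min(\operatorname{vol}S,\operatorname{vol}(\mathcal G\setminus S))\le C\lambda^2L^{d-1}.\tag{14}$$
So the error $kL^{2/3}$ in Lemma 10 is negligible compared with both volumes, and it is $o(L^d)$. Items 2 and 3 of that lemma give
$$\operatorname{vol}S\le C\lambda^2|A_S|,\qquad\operatorname{vol}(\mathcal G\setminus S)\le C\lambda^2|D\setminus A_S|.$$
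Put $A_j=A_S/L$ and $w_j=\min(|A_j|,|M\setminus A_j|)$, which is therefore positive. The relative isoperimetric inequality in $M$, item 1 of Lemma 10 and (14) give
$$c\,w_j^{1-1/d}\le\operatorname{Per}(A_j;M)\le Cw_j.$$
So $w_j\ge c$, and the perimeters are bounded. By BV compactness, along a subsequence $A_j\to A$ in $L^1$, where $A$ has finite perimeter and $0<|A|<|M|$.

Since $\ell/L\to0$, Lemma 6 and item 2 of Lemma 10 give the weak limits
$$\frac1{vL^d}\sum_{x\in S}\deg(x)\,\delta_{x/L}\to\mathbf 1_A\,dx,\qquad\frac1{vL^d}\sum_{x\in\mathcal G\setminus S}\deg(x)\,\delta_{x/L}\to\mathbf 1_{M\setminus A}\,dx.\tag{15}$$
They also give
$$\frac1{\#\mathcal G}\sum_{x\in S}\delta_{x/L}\to\mathfrak m_A,\qquad\big|(\operatorname{Vor}(S)/L)\triangle A\big|\to0.\tag{16}$$

Let $\sigma_j$ put mass $1/(\beta L^{d-1})$ at the rescaled midpoint of each cut edge. By (14) the total masses are bounded. Along a further subsequence, $\sigma_j$ converges weakly to a finite measure $\sigma$ on $\mathbb R^d$.

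**Step 3: a lower bound in cubes.** We claim that every oriented cube $Q\subset M$ of side $a$, and every rational $\varepsilon\in(0,1/4)$, satisfy
$$\sigma(Q)\ge(1-C\varepsilon)a^{d-1}-\frac C{\varepsilon a}\,|(A\triangle\mathbb H_Q)\cap Q|.\tag{17}$$
By approximation from inside, we may assume $Q\in\mathcal Q$.

Colour $\mathcal G$ by $u=\mathbf 1_S$. Give each other component of $G$ a constant colour, equal to the value of $\chi$ at one of its vertices. Then $u$ has exactly the same cut edges as $S$. Outside $\mathcal G$, it differs from $\chi$ only within distance $m$ of the hyperplane. By (6) and (15),
$$\Delta:=\sum_{x\in\mathcal P\cap LQ:\ u(x)\ne\chi(x)}\deg(x)=vL^d\big(|(A\triangle\mathbb H_Q)\cap Q|+o(1)\big).$$

For $x\in LQ$, let $\zeta(x)=\operatorname{dist}(x,\partial(LQ))$. There is an integer $1\le i\le\varepsilon aL$ such that the layer $\{i<\zeta\le i+1\}$ contributes at most $2\Delta/(\varepsilon aL)$ to $\Delta$. Let $u'=u$ on $\{\zeta>i\}$ and $u'=\chi$ on the rest of $LQ$. This colouring is admissible.

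Every edge of $LQ$ cut by $u'$ is cut by $u$, or is counted in (E2), or has an endpoint in the chosen layer at which $u\ne\chi$. By (E1),
$$(1-\varepsilon)\beta(aL)^{d-1}\le\beta L^{d-1}\sigma_j(Q)+C\varepsilon\lambda^2(aL)^{d-1}+\frac{2\Delta}{\varepsilon aL}.$$
Divide by $\beta L^{d-1}$. Since $Q$ is closed, $\limsup\sigma_j(Q)\le\sigma(Q)$, and (17) follows.

**Step 4: blow-up.** Let $x\in M$ lie in the reduced boundary $\partial^*A$. By De Giorgi's theorem [2, Theorem 3.59], $(A-x)/\xi$ converges locally in $L^1$ to a half-space $\mathbb H$ as $\xi\downarrow0$.

Take finitely many disjoint oriented cubes $Q^i$ in the open unit ball, with sides $a_i$ and with $\mathbb H_{Q^i}=\mathbb H$. Applying (17) to the cubes $x+\xi Q^i$ gives
$$\liminf_{\xi\downarrow0}\xi^{1-d}\sigma(\mathbb B(x,\xi))\ge(1-C\varepsilon)\sum_ia_i^{d-1}.$$
The right side can be made arbitrarily close to $\omega_{d-1}$. So $\sigma$ has lower $(d-1)$-dimensional density at least 1 at every point of $\partial^*A\cap M$. The density theorem [2, Theorem 2.56] gives
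$$\sigma(\mathbb R^d)\ge\mathcal H^{d-1}(\partial^*A\cap M)=\operatorname{Per}(A;M).$$

By Lemma 11 and (15),
$$H(M)\ge\lim_j\frac{vL}{\beta}H(\mathcal G)=\frac{\sigma(\mathbb R^d)}{\min(|A|,|M\setminus A|)}\ge\frac{\operatorname{Per}(A;M)}{\min(|A|,|M\setminus A|)}\ge H(M).$$
So the limit equals $H(M)$, and $A$ is a Cheeger set. Together with (16), this contradicts the choice of the sequence. ∎

## 7. Proofs of the main results

**Proof of Theorem 2.** For $r$ in the stated range, put $L=1/r$ and $\lambda=\lambda(n,r)$. For large $n$ we have $L\ge n^{1/(2d)}$ and $\lambda\le b^3$.

The number of points of $\mathcal P\cap D$ is Poisson with mean $n$, so it equals $n$ with probability at least $c/\sqrt n$. Conditioned on that event, $G$ is a rescaled copy of $G_{n,r}$. Moreover,
$$\widehat H_{n,r}=\kappa(\lambda)\,\frac{vL}{\beta}H(\mathcal G_{n,r}).$$
By Proposition 12, for each single $r$ the conclusion with $\varepsilon/2$ fails with probability $O(n^{-p})$ for every $p$, uniformly in $r$.

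Take a grid of $O(n^8)$ radii in the stated range, containing both endpoints, with mesh at most $n^{-8}$. By the Borel–Cantelli lemma, almost surely the conclusion with $\varepsilon/2$ holds on the whole grid for all large $n$.

The probability that two distinct pairs of sample points have distances within $n^{-8}$ of each other is $O(n^{-4})$. So, almost surely for large $n$, each grid interval contains at most one interpoint distance. Then every $G_{n,r}$ equals $G_{n,r'}$ for an adjacent grid point $r'$. Uniformly in $r$, we have $r'/r\to1$ and $\lambda(n,r')-\lambda(n,r)\to0$. Since $\kappa$ is uniformly continuous on $[\lambda_0,\infty)$, the theorem follows. ∎

Define $\bar r_n$ by $\lambda(n,\bar r_n)=(\log n)^2$. For any fixed $c>0$, a union bound shows that, almost surely for large $n$, every ball of radius $c\bar r_n$ in $M$ contains a sample point. By (D1) and (D2), $G_{n,\bar r_n}$ is therefore connected for all large $n$, almost surely.

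**Proof of Theorem 1.** The properties of $\kappa$ were established in Section 4. For the indices with $r_n\ge\bar r_n$, the graph is eventually connected, and we apply Theorem MP to the sequence $\max(r_n,\bar r_n)$. For the other indices we apply Theorem 2 with $\lambda_c<\lambda_0<\liminf\lambda_n$ and all rational $\varepsilon$. The statement about subsequences follows because the family of Cheeger sets is compact in $L^1$, by the isoperimetric argument in Step 2 above and lower semicontinuity of the perimeter.

Finally, $H(M)>0$. Since $\kappa$ is continuous, less than 1, and tends to 1, we have $\kappa(\lambda_n)\to1$ if and only if $\lambda_n\to\infty$. ∎

**Proof of Corollary 3.** Almost surely $r_n^*\le\bar r_n$ for large $n$. Fix an integer $\lambda>\lambda_c$ and choose $r_n$ with $\lambda(n,r_n)=\lambda$. Lemma 6, transferred to the fixed sample size as above, gives $\#\mathcal G_{n,r_n}/n\to\theta(\lambda)<1$ almost surely. So $G_{n,r_n}$ is eventually disconnected. Hence $\lambda(n,r_n^*)\to\infty$ almost surely. Apply Theorem 2 at $r=r_n^*$ and use $\kappa(\lambda)\to1$. ∎
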